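# Hecke eigenvalues and infinitesimal characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functoriality predicts that two automorphic representations of a connected reductive group $G$ over a number field that agree at almost all places have the same infinitesimal character. We prove this unconditionally when the center of $G$ is an induced torus and each simple factor is an arbitrary form of type $A_n$, $B_n$, $C_n$, ${}^1D_4$, or a form of type ${}^1D_5$, ${}^1D_6$, ${}^1D_7$, ${}^1E_6$, $E_7$ with split Tits algebras. For the other non-trialitarian factors of type $D_n$ we prove it up to the outer automorphism. The representations need not be cuspidal, generic, or cohomological.

For the groups in the first list it follows that algebraicity is a property of near-equivalence classes. For the adjoint ones, a system of Hecke eigenvalues occurs in cohomology for at most one coefficient system.

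## 1 Introduction

Let $F$ be a number field and let $\pi$ be an automorphic representation of a connected reductive $F$-group $G$. At almost every finite place, $\pi$ determines a character of the spherical Hecke algebra. At the infinite places it determines an infinitesimal character. Two automorphic representations are *nearly equivalent* if their local components are isomorphic at almost all places. One expects nearly equivalent representations to have the same infinitesimal character. Buzzard and Gee [BG14, §7.1] prove this for $\mathrm{GL}_n$, and deduce it for general $G$ from the functoriality conjecture.

Here are some situations in which an unconditional statement is needed.

1. Whether $\pi$ is $L$-algebraic or $C$-algebraic is a condition on its infinitesimal character. The Galois representation conjecturally attached to $\pi$ is described by Hecke eigenvalues. The conjectures of [BG14] therefore require algebraicity to be constant on near-equivalence classes.
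2. A system of Hecke eigenvalues in the cohomology of an arithmetic quotient should have a well-defined weight.
3. A square-integrable eigenfunction of the Hecke operators should automatically be an eigenfunction of the invariant differential operators.

The usual approach is to transfer $\pi$ to a general linear group, or to use an $L$-function whose functional equation and archimedean factors are known. Neither is available for an arbitrary automorphic representation of a group of type $E_6$ or $E_7$. In type $D_n$, the standard $L$-function does not distinguish an infinitesimal character from its outer conjugate.

In this paper we use a weaker identity, which holds for all automorphic forms. Recall that a torus is *induced* if its character lattice has a Galois-stable basis. The following is Theorem 4.3.2.

**Theorem.** *Assume that the center of $G$ is an induced torus. Let $\pi$ and $\pi'$ be nearly equivalent automorphic representations of $G$. Their infinitesimal characters agree on the center, and on every simple factor that is*

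- *(a) of type $A_n$, $B_n$, or $C_n$, or of inner type $D_4$;*
- *(b) of inner type $D_5$, $D_6$, or $D_7$, with split Tits algebra for a half-spin representation;*
- *(c) of inner type $E_6$ or of type $E_7$, with split Tits algebras.*

*On every other non-trialitarian factor of type $D_n$ they agree up to a diagram automorphism of order $2$.*

The condition on the center holds for adjoint groups and for split groups with connected center. Case (c) includes the split adjoint groups of type $E_6$ and $E_7$, and the adjoint group of the exceptional tube domain attached to an Albert algebra. Theorem 4.3.1 replaces the condition on the center by a weaker one. The consequences for 1.–3. are drawn in §5.

We do not settle the question for all $G$. Nothing is proved here about factors of type $G_2$, $F_4$, $E_8$, or about trialitarian forms and the remaining forms of type $E_6$ and $E_7$. The outer ambiguity remains for the factors of type $D_n$ not listed in (a) or (b). Groups such as $\mathrm{SL}_n$ and $\mathrm{Spin}_n$ do not satisfy the weaker condition either.

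The proof has two parts. Suppose first that the group is a Levi subgroup $M$ of a parabolic subgroup $MU$ of a larger group. The two global intertwining operators between this parabolic and its opposite are inverse to each other. This gives a product formula whose unramified part depends only on Hecke eigenvalues. On a vertical line, the factors at the remaining finite places are periodic. The reciprocal of the archimedean factor is, up to a constant and an exponentially small error, the polynomial
$$\prod_{\beta\in R(U)}\langle\Lambda+s\xi,\beta^\vee\rangle ,$$
where $\Lambda$ is the infinitesimal character and $\xi$ is a character of $M$. These two kinds of behavior cannot cancel, so the polynomial is determined by the Hecke eigenvalues. Twisting by characters of $M$ then separates its linear factors. This is done in §3.

In §4 we construct a suitable $M$ together with a homomorphism $M\to G$, by attaching chains of nodes to the Dynkin diagram of $G$. The obstruction to doing this over $F$ is a Brauer class, and it can be cancelled by a twist along the chains. For the classical types the chains may have any length. When the enlarged diagram is exceptional their length is limited, which accounts for the conditions in (b) and (c).

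The use of constant terms of Eisenstein series to study Euler products is due to Langlands [Lan71]. The idea of comparing Plancherel measures of nearly equivalent representations through the global functional equation appears in the work of Muić and Savin [MS00]. Building a group from a Levi subgroup and a condition on its Tits algebras goes back to Tits [Tit66].

Several cases of the theorem can be extracted from earlier work, and we claim no novelty for them. These are general linear groups [JS81], isometry groups of classical type [LR05], split general spin groups [CFK24], and globally generic cusp forms [Sha90]. In type $D_n$, the results of [LR05] and [CFK24] leave the outer ambiguity. As far as we know, the theorem is new for types $E_6$ and $E_7$, for arbitrary forms of general spin groups, and in removing the outer ambiguity for $D_4,\dots,D_7$.

## 2 Systems of eigenvalues

Restriction of scalars changes neither the hypotheses nor the conclusion of the theorem. From now on all groups are therefore defined over $\mathbb Q$. We fix $\bar{\mathbb Q}\subset\mathbb C$ and write $\Gamma=\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$.

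### 2.1 Definitions

Let $G$ be a connected reductive group. Let $T$ be its universal maximal torus, $W$ its absolute Weyl group, and $\Delta$ its Dynkin diagram, each with its $\Gamma$-action. Character groups $X^*(-)$ are always taken over $\bar{\mathbb Q}$.

Let $\mathfrak Z$ be the center of the enveloping algebra of $\mathfrak g=\mathrm{Lie}(G)_{\mathbb C}$. A character of $\mathfrak Z$ is a $W$-orbit in $X^*(T)\otimes\mathbb C$, and we denote it by any representative $\lambda$.

For almost all primes $p$, a model of $G$ provides a hyperspecial subgroup $K_p=G(\mathbb Z_p)$ and a spherical Hecke algebra $\mathcal H_p$. An *eigensystem* is a family $c=(c_p)$ of characters of the algebras $\mathcal H_p$, given for almost all $p$. Two families that agree for almost all $p$ are identified. For a finite set $S$ of primes we write $K^S=\prod_{p\notin S}K_p$ and $\mathcal H^S=\bigotimes_{p\notin S}\mathcal H_p$.

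Automorphic forms and automorphic representations are as in [BJ79]. Thus an automorphic representation is an irreducible subquotient of the space $\mathcal A(G)$ of automorphic forms.

**Definition 2.1.1.** The pair $(c,\lambda)$ *occurs in $G$* if, for some $S$, there is a non-zero $K^S$-invariant $\varphi\in\mathcal A(G)$ on which $\mathcal H^S$ acts by $c$ and $\mathfrak Z$ acts by $\lambda$.

This does not depend on the maximal compact subgroup $K_\infty\subset G(\mathbb R)$, since any two are conjugate.

**Fact 2.1.2.** If an automorphic representation $\pi$ has eigensystem $c$ and infinitesimal character $\lambda$, then $(c,\lambda)$ occurs in $G$.

*Proof.* Lift a non-zero vector of $\pi$ to an automorphic form $\varphi$, and take $S$ large. By Harish-Chandra's finiteness theorem, the space $(\mathcal H^S\otimes\mathfrak Z)\varphi$ is finite-dimensional. It has the character $(c,\lambda)$ as a quotient. Since $\mathcal H^S\otimes\mathfrak Z$ is commutative, it also contains an eigenvector for that character. $\square$

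### 2.2 The center

Let $Z$ be the maximal central torus of $G$.

**Lemma 2.2.1.** If $(c,\lambda)$ and $(c,\lambda')$ occur in $G$, then $\lambda$ and $\lambda'$ agree on $X_*(Z)$.

*Proof.* Let $\varphi$ and $\varphi'$ be corresponding forms, with a common set $S$. Both are invariant under some compact open subgroup $C\subset\prod_{p\in S}Z(\mathbb Q_p)$. For $p\notin S$, the group $Z(\mathbb Q_p)$ acts on both by the character $\omega_p(z)=c_p(1_{zK_p})$. The group $Z(\mathbb R)^\circ$ acts on them by characters $\omega_\infty$ and $\omega'_\infty$, whose differentials are the restrictions of $\lambda$ and $\lambda'$.

Suppose that $\gamma\in Z(\mathbb Q)$ lies in $Z(\mathbb R)^\circ$ and in $C$. Then
$$\omega_\infty(\gamma)=\prod_{p\notin S}\omega_p(\gamma)^{-1}=\omega_\infty'(\gamma).$$
Such $\gamma$ are dense in $Z(\mathbb R)^\circ$, because $Z$ is a quotient of an induced torus and induced tori satisfy weak approximation. Hence $\omega_\infty=\omega'_\infty$. $\square$

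### 2.3 Twisting and pull-back

Let $D=G/G_{\mathrm{der}}$ and let $\chi:D(\mathbb Q)\backslash D(\mathbb A)\to\mathbb C^\times$ be a continuous character. The differential of $\chi_\infty$ is an element $d\chi\in X^*(G)\otimes\mathbb C$. If $(c,\lambda)$ occurs in $G$, then multiplying the form by $\chi$ shows that $(c\chi,\lambda+d\chi)$ occurs. Here the eigensystem $c\chi$ depends only on $c$ and $\chi$.

**Lemma 2.3.1.** The elements $d\chi$ are Zariski dense in $X^*(G)\otimes\mathbb C$.

*Proof.* Let $C\subset D(\mathbb A_f)$ be a compact open subgroup. The homomorphism
$$\exp:\mathrm{Lie}(D)(\mathbb R)\to D(\mathbb Q)\backslash D(\mathbb A)/C$$
has open image and a discrete kernel $L$. A linear form $\mathrm{Lie}(D)(\mathbb R)\to i\mathbb R$ that maps $L$ into $2\pi i\mathbb Z$ defines a character of the image. This character extends to the whole group, since $\mathbb C^\times$ is divisible. The set of these linear forms contains a lattice of full rank in $\mathrm{Hom}(\mathrm{Lie}(D)(\mathbb R),i\mathbb R)$, and is therefore Zariski dense. $\square$

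Consider now a homomorphism $f:G'\to G$ of connected reductive groups whose image contains $G_{\mathrm{der}}$. It induces a homomorphism of universal maximal tori. We write $f^*$ and $f_*$ for the resulting maps on characters and cocharacters. Let $\rho_f$ be half the sum of those positive roots of $G'$ whose root groups lie in the kernel of $f$.

**Lemma 2.3.2.** If $(c,\lambda)$ occurs in $G$, then $(f^*c,\,f^*\lambda+\rho_f)$ occurs in $G'$, for an eigensystem $f^*c$ that depends only on $f$ and $c$.

*Proof.* Choose the maximal compact subgroups so that $f(K'_\infty)\subset K_\infty$, and let $\varphi$ be as in Definition 2.1.1. It is real analytic in the archimedean variable, and $K_\infty$ meets every component of $G(\mathbb R)$. After applying an element of $U(\mathfrak g)$, translating by an element of $K_\infty G(\mathbb A_f)$, and enlarging $S$, we may therefore assume $\varphi(1)\ne0$.

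Then $\varphi\circ f$ is a non-zero automorphic form on $G'$. The kernel of $\mathfrak g'\to\mathfrak g$ acts trivially on it, so its infinitesimal character is $f^*\lambda+\rho_f$.

For almost all $p$, the map $f$ extends to the reductive models over $\mathbb Z_p$. Choose a Borel pair of $G'_{\mathbb Z_p}$ with torus $T_0'$, and let $T_0$ be the maximal torus of $G_{\mathbb Z_p}$ containing $f(T_0')$. By the Cartan decomposition, $\mathcal H'_p$ is spanned by the functions $1_{K'_ptK'_p}$ with $t\in T_0'(\mathbb Q_p)$.

The product map $G_{\mathrm{sc}}\times T_0\to G$ is a torsor under a torus, so it is surjective on $\mathbb Z_p$-points by Lang's theorem. Moreover, $G_{\mathrm{sc}}\to G$ factors through $G'$. Thus $K_p=f(K_p')T_0(\mathbb Z_p)$. Since $T_0(\mathbb Z_p)$ commutes with $f(t)$, the group $K'_p$ acts transitively on both sides of the equivariant map
$$K'_ptK'_p/K'_p\to K_pf(t)K_p/K_p .$$
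Its fibers therefore have a common cardinality $m$. It follows that $1_{K'_ptK'_p}$ acts on $\varphi\circ f$ by the scalar $m\cdot c_p(1_{K_pf(t)K_p})$. $\square$

## 3 Levi subgroups

In this section $H$ is a connected semisimple group and $P=MU$ is a maximal proper parabolic $\mathbb Q$-subgroup, with opposite $\bar P=M\bar U$. Let $R(U)$ be the set of absolute roots in $U$, and let $\xi\in X^*(M)^\Gamma$ be their sum. Then $\langle\xi,\beta^\vee\rangle>0$ for $\beta\in R(U)$. Define
$$Q(\Lambda)=\prod_{\beta\in R(U)}\langle\Lambda,\beta^\vee\rangle .$$
This polynomial is invariant under the Weyl group $W_M$ of $M$, so it can be evaluated at an infinitesimal character $\Lambda$ of $M$.

For an irreducible admissible representation $\sigma_v$ of $M(\mathbb Q_v)$, let $j(s,\sigma_v)$ be the scalar by which the composition of the two standard intertwining operators for $\sigma_v\otimes|\xi|^s$ acts. The facts that we need about these operators are stated in Appendix A.

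### 3.1 The archimedean factor

**Lemma 3.1.1.** Let $\sigma_\infty$ have infinitesimal character $\Lambda$. There exist $C\neq0$ and $\epsilon>0$ such that, as $t\to+\infty$,
$$j(it,\sigma_\infty)^{-1}=C\cdot Q(\Lambda+it\xi)\cdot\big(1+O(e^{-\epsilon t})\big).$$

*Proof.* For a representation $\tau$ of $W_{\mathbb R}$ put
$$\mu(\tau)=\frac{L(1,\tau)L(1,\tau^\vee)}{L(0,\tau)L(0,\tau^\vee)}.$$
By Fact A.1, $j(s,\sigma_\infty)^{-1}$ is a constant multiple of $\mu(\tau_s)$. Here $\tau_s$ is the Langlands parameter of $\sigma_\infty\otimes|\xi|^s$ composed with the representation of ${}^LM$ on $\hat{\mathfrak u}$. The restriction of $\tau_s$ to $\mathbb C^\times$ is a sum of characters $z^x\bar z^y$, whose exponents $x$ are the numbers $\langle\Lambda+s\xi,\beta^\vee\rangle$ for $\beta\in R(U)$.

The function $\mu$ is multiplicative in direct sums, so we compute it on irreducible representations. If $\tau$ is induced from $z^{x_1}\bar z^{x_2}$ with $x_1-x_2\in\mathbb Z_{>0}$, then its exponents are $x_1,x_2$. We have $L(s,\tau)=\Gamma_{\mathbb C}(s+x_1)$ and $L(s,\tau^\vee)=\Gamma_{\mathbb C}(s-x_2)$, hence
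$$\mu(\tau)=-\frac{x_1x_2}{4\pi^2}.$$
If $\tau=\mathrm{sgn}^e|\cdot|^x$ with $e\in\{0,1\}$, then its exponent is $x$ and $L(s,\tau)=\Gamma_{\mathbb R}(s+x+e)$. The reflection formula for the gamma function gives
$$\mu(\tau)=-\frac{x}{2\pi}\tan\frac{\pi x}{2}\quad(e=0),\qquad \mu(\tau)=\frac{x}{2\pi}\cot\frac{\pi x}{2}\quad(e=1).$$

Thus $\mu(\tau_s)$ is a constant multiple of $Q(\Lambda+s\xi)$ times finitely many tangents and cotangents. Their arguments have the form $\pi(x_0+ks)/2$ with $k>0$. For $s=it$ and $t\to+\infty$, each of these factors tends to $\pm i$ exponentially fast. $\square$

### 3.2 The product formula

**Lemma 3.2.1.** Assume that $(c,\Lambda)$ and $(c,\Lambda')$ occur in $M$. There exist a finite set of primes $S$ and irreducible admissible representations $\sigma_v,\sigma'_v$ of $M(\mathbb Q_v)$, for $v\in S\cup\{\infty\}$, such that $\sigma_\infty,\sigma_\infty'$ have infinitesimal characters $\Lambda,\Lambda'$ and
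$$\prod_{v\in S\cup\{\infty\}}j(s,\sigma_v)=\prod_{v\in S\cup\{\infty\}}j(s,\sigma_v').$$

*Proof.* Let $\varphi,\varphi'$ be as in Definition 2.1.1. Choose $S$ so large that it serves for both, and that $H$, $P$, $M$ have good reduction outside $S$.

Let $V\subset\mathcal A(M)$ be the module generated by $\varphi$ under $(\mathfrak m,K_\infty)\times\prod_{p\in S}M(\mathbb Q_p)$. All of its elements are $K^S$-invariant eigenforms for $(c,\Lambda)$. It is admissible by Harish-Chandra's finiteness theorem. Being finitely generated, it has finite length. Choose an irreducible submodule $\bigotimes_v\sigma_v\subset V$.

The $H(\hat{\mathbb Z}^S)$-invariant sections with values in this submodule form a subspace $\bigotimes_vI_P(\sigma_v)$ of the space $\mathcal A_P$ of Fact A.2. The same holds for $\bar P$. For $\mathrm{Re}(s)\gg0$, the absolutely convergent integral defining the global intertwining operator factors on this subspace as
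$$M_{\bar P|P}(s)=m(s)\cdot\bigotimes_{v\in S\cup\{\infty\}}J_{\bar P|P}(s,\sigma_v),\qquad m(s)=\prod_{p\notin S}m_p(s).$$

To describe $m_p(s)$, push the Haar measure of $\bar U(\mathbb Q_p)$ forward to $M(\mathbb Q_p)/M(\mathbb Z_p)$ by the Iwasawa projection, and multiply by $\delta_P^{1/2}|\xi|^s$. The result is left invariant under $M(\mathbb Z_p)$, because this group normalizes $\bar U(\mathbb Q_p)$. It is thus an infinite linear combination of spherical Hecke operators, and $m_p(s)$ is the value of $c_p$ on it. In particular, $m(s)$ depends only on $c$ and $S$.

The global and local operators are meromorphic, and the local ones are not identically zero. Therefore $m(s)$ continues meromorphically and the factorization persists. The same argument applies to $M_{P|\bar P}(s)$, starting from $\mathrm{Re}(s)\ll0$. It gives a meromorphic function $\bar m(s)$, again depending only on $c$ and $S$. By Fact A.2,
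$$m(s)\,\bar m(s)\prod_{v\in S\cup\{\infty\}}j(s,\sigma_v)=1 .$$
Applying this also to $\varphi'$, which has the same $m$ and $\bar m$, proves the lemma. $\square$

### 3.3 Separating the archimedean place

**Fact 3.3.1.** Let $\omega_1,\dots,\omega_r$ be distinct real numbers and let $q_1,\dots,q_r\in\mathbb C[t]$. If $\sum_kq_k(t)e^{i\omega_kt}\to0$ as $t\to+\infty$, then all $q_k$ vanish.

*Proof.* Otherwise let $n$ be the largest degree that occurs, and let $a_k$ be the coefficient of $t^n$ in $q_k$. Dividing by $t^n$ shows that $\sum_k a_ke^{i\omega_kt}\to0$. But the mean square of this function on $[0,R]$ tends to $\sum_k|a_k|^2>0$ as $R\to\infty$. $\square$

**Proposition 3.3.2.** If $(c,\Lambda)$ and $(c,\Lambda')$ occur in $M$, then
$$Q(\Lambda+\nu)=Q(\Lambda'+\nu)\qquad\text{for all }\nu\in X^*(M)\otimes\mathbb C .$$

*Proof.* Take $S$, $\sigma_v$, $\sigma_v'$ from Lemma 3.2.1. For $p\in S$, the functions $j(s,\sigma_p)$ and $j(s,\sigma'_p)$ are non-zero rational functions of $p^{-s}$. Clearing denominators gives
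$$A(t)\,j(it,\sigma_\infty)^{-1}=B(t)\,j(it,\sigma'_\infty)^{-1},$$
where $A(t)=\sum_ka_ke^{i\omega_kt}$ and $B(t)=\sum_kb_ke^{i\omega_kt}$ are non-zero finite sums with distinct real frequencies $\omega_k$.

Put $q(t)=Q(\Lambda+it\xi)$ and $q'(t)=Q(\Lambda'+it\xi)$. The functions $A$ and $B$ are bounded, so Lemma 3.1.1 provides $C,C'\neq0$ with
$$\sum_k\big(Ca_k\,q(t)-C'b_k\,q'(t)\big)e^{i\omega_kt}\to0\qquad(t\to+\infty).$$
By Fact 3.3.1, $Ca_kq=C'b_kq'$ for all $k$. Hence $q$ and $q'$ are proportional. They have the same non-zero leading coefficient, so they are equal. Setting $t=0$ gives $Q(\Lambda)=Q(\Lambda')$.

Now apply this to the twists $(c\chi,\Lambda+d\chi)$ and $(c\chi,\Lambda'+d\chi)$. We obtain the claim for $\nu=d\chi$, and then for all $\nu$ by Lemma 2.3.1. $\square$

## 4 General reductive groups

We return to an arbitrary connected reductive group $G$. Let $G^*$ be its quasi-split inner form, and present $G$ as the twist of $G^*$ by $z\in Z^1(\Gamma,G^*_{\mathrm{ad}})$.

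### 4.1 Accessible nodes

Let $a\in\Delta$ be a node. Write $\Delta_a$ for the connected component containing it and $O$ for its $\Gamma$-orbit. Let $\Gamma_a$ be its stabilizer and $E$ the fixed field of $\Gamma_a$.

Let $\omega_a$ and $\omega_a^\vee$ be the fundamental weight and coweight. We regard $\omega_a^\vee$ both as an element of $X_*(T_{\mathrm{ad}})$ and as a rational combination of coroots. The *Tits class* $t_a\in\mathrm{Br}(E)$ is obtained by taking the coboundary of $z$ in $H^2(\Gamma,Z(G_{\mathrm{sc}}))$, restricting it to $\Gamma_a$, and applying $\omega_a$.

**Definition 4.1.1.** The node $a$ is *liftable* if $\omega_a^\vee\in X_*(T_{\mathrm{ad}})$ has a preimage $\mu_a\in X_*(T)$ fixed by $\Gamma_a$. It is *accessible* if it is liftable and one of the following holds.

1. $\Delta_a$ has type $A_n$ and $a$ is an end node.
2. $\Delta_a$ has type $B_n$ or $C_n$ with $n\ge2$, or $D_n$ with $n\geq3$; the node $a$ is the first in Bourbaki's numbering; and $O\cap\Delta_a=\{a\}$.
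3. $a$ is a half-spin node of $D_5$, $D_6$, $D_7$, or a minuscule node of $E_6$, $E_7$; $O\cap\Delta_a=\{a\}$; and $t_a=0$.

In 2., the first node of $D_3=A_3$ is the middle one, and any end node of $D_4$ may be taken as the first.

**Fact 4.1.2.** If the center of $G$ is an induced torus $Z$, then every node is liftable.

*Proof.* The sequence $0\to X_*(Z)\to X_*(T)\to X_*(T_{\mathrm{ad}})\to0$ is exact, and $H^1(\Gamma_a,X_*(Z))=0$. $\square$

**Remark 4.1.3.** The first node is also liftable for unitary groups of degree at least $3$, for symplectic groups of degree at least $4$, and for special orthogonal groups of degree at least $5$. In each case the first standard cocharacter is a lift. The same then holds for general spin groups of degree at least $5$, which are extensions of special orthogonal groups by $\mathbb G_m$.

### 4.2 Enlarging the group

**Construction 4.2.1.** Let $a$ be accessible. We construct a simply connected semisimple group $H$, a maximal parabolic $\mathbb Q$-subgroup $P=MU$, and a homomorphism $f:M\to G$ whose image contains $G_{\mathrm{der}}$.

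Let $d$ be the index of $t_a$. To each $a'\in O$ attach, using simple edges, a chain of $d$ new nodes
$$a'-(a',1)-(a',2)-\cdots-(a',d).$$
The group $\Gamma$ acts on the resulting diagram $\tilde\Delta$, permuting the chains through its action on $O$.

This diagram is of finite type. In case 1 the component $\Delta_a$ becomes $A_{n+d}$ or $A_{n+2d}$. In case 2 it becomes $B_{n+d}$, $C_{n+d}$, or $D_{n+d}$. In case 3 we have $d=1$, and $D_5,D_6,D_7,E_6,E_7$ become $E_6,E_7,E_8,E_7,E_8$ respectively.

Let $H^*$ be the quasi-split simply connected group with diagram $\tilde\Delta$. Let $P^*=M^*U^*$ be the standard parabolic subgroup obtained by deleting the $\Gamma$-orbit $\mathcal B=O\times\{1\}$. The simple coroots form a basis of the cocharacter lattice of $H^*$, so
$$M^*=\big(G^*_{\mathrm{sc}}\times\mathrm{Res}_{E/\mathbb Q}\mathrm{SL}_d\big)\rtimes T_{\mathcal B}.$$
Here $T_{\mathcal B}$ is the torus whose cocharacter lattice has basis $\{b^\vee\mid b\in\mathcal B\}$.

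Define $f_0:M^*\to G^*$ as follows. On $G^*_{\mathrm{sc}}$ it is the natural map, and on $\mathrm{Res}_{E/\mathbb Q}\mathrm{SL}_d$ it is trivial. On $T_{\mathcal B}$ it is given on cocharacters by
$$(\gamma a,1)^\vee\mapsto-\gamma\mu_a\qquad(\gamma\in\Gamma).$$
This is well defined and $\Gamma$-equivariant, since $\Gamma_a$ fixes $\mu_a$. The cocharacters $(\gamma a,1)^\vee$ and $-\gamma\mu_a$ have the same pairing with every $\alpha\in\Delta$, so they act in the same way on $G^*_{\mathrm{sc}}$. Hence $f_0$ is a homomorphism. The map that it induces on adjoint groups is the first projection of
$$M^*_{\mathrm{ad}}=G^*_{\mathrm{ad}}\times\mathrm{Res}_{E/\mathbb Q}\mathrm{PGL}_d .$$

Put $\bar M=M^*/Z(H^*)$. The simple roots in $\mathcal B$ identify the center of $\bar M$ with $\mathrm{Res}_{E/\mathbb Q}\mathbb G_m$. Let $y\in Z^1(\Gamma,\mathrm{Res}_{E/\mathbb Q}\mathrm{PGL}_d)$ correspond to a central simple $E$-algebra $A$ of degree $d$. The obstruction to lifting $(z,y)$ to a cocycle in $\bar M$ lies in
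$$H^2(\Gamma,\mathrm{Res}_{E/\mathbb Q}\mathbb G_m)=\mathrm{Br}(E).$$
It can be computed through the map of central extensions $G^*_{\mathrm{sc}}\times\mathrm{Res}_{E/\mathbb Q}\mathrm{SL}_d\to\bar M$. The root $(a,1)$ restricts to $-\omega_a$ on the first factor. On the copy of $\mathrm{SL}_d$ attached to $a$ it restricts to minus the first fundamental weight. The obstruction is therefore $-t_a\pm[A]$.

Since $t_a$ has index $d$, we can choose $A$ so that this class vanishes. Let $\tilde z\in Z^1(\Gamma,\bar M)$ lift $(z,y)$. Conjugation by $\bar M$ preserves $P^*$ and $M^*$, and $f_0$ carries the action of $\tilde z$ to that of $z$. Twisting $(H^*,P^*,M^*,f_0)$ by $\tilde z$ gives $(H,P,M,f)$. $\square$

We shall need a list of coroots. Put $b=(a,1)$. For a coroot $\beta^\vee$ of $H$ and $b'\in\mathcal B$, let $n_{b'}(\beta^\vee)$ be the coefficient of $b'^\vee$ in $\beta^\vee$. Let $R_b$ be the set of coroots with $n_b>0$ and $n_{b'}=0$ for all other $b'\in\mathcal B$.

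**Fact 4.2.2.** The set $R_b$ is the disjoint union of the following subsets.

1. The $W_M$-orbit of $b^\vee$, on which $n_b=1$.
2. A set of coroots orthogonal to all roots of $G$.
3. Only when $a$ is a half-spin node of $D_7$: a $W_M$-orbit of $14$ coroots with $n_b=2$. Their projections to the span of the coroots of $G$ form the orbit of the first fundamental coweight of $\Delta_a$.

*Proof.* The elements of $R_b$ are supported on $\Delta_a$ together with the chain attached to $a$. In cases 1 and 2 of Definition 4.1.1, use standard coordinates $y_1,\dots,y_d,e_1,e_2,\dots$ for this diagram, with $b^\vee=y_d-e_1$. In type $A$, the set $R_b$ consists of the $y_j-e_i$. In types $B$, $C$, $D$, it consists of the $y_j\pm e_i$ and of coroots involving only the $y_j$.

In case 3 the set $R_b$ has $16,33,78,27,57$ elements, for $D_5,D_6,D_7,E_6,E_7$ respectively. The usual gradings decompose these as
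$$16,\qquad 32+1,\qquad 64+14,\qquad 27,\qquad 56+1,$$
according to $n_b=1,2$. The first summand is a minuscule orbit. A summand $1$ is the highest coroot, which is fixed by $W_M$. The summand $14$ is the set of weights of the vector representation. $\square$

### 4.3 The main theorem

For an infinitesimal character $\lambda$ of $G$ define
$$e_a(\lambda)=\sum_{\mu\in W\omega_a^\vee}\big[\langle\lambda,\mu\rangle\big]\ \in\ \mathbb Z[\mathbb C].$$
Here $\mathbb Z[\mathbb C]$ is the group ring of the additive group $\mathbb C$. It is an integral domain, because $\mathbb C$ is torsion-free.

**Theorem 4.3.1.** Let $G$ be a connected reductive group and let $a$ be an accessible node. If $(c,\lambda)$ and $(c,\lambda')$ occur in $G$, then $e_a(\lambda)=e_a(\lambda')$.

*Proof.* Apply Construction 4.2.1. By Lemma 2.3.2, the pairs $(f^*c,\Lambda)$ and $(f^*c,\Lambda')$ occur in $M$, where
$$\Lambda=f^*\lambda+\rho_f,\qquad\Lambda'=f^*\lambda'+\rho_f.$$
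The fundamental weights $\varpi_{b'}$ of $H$, for $b'\in\mathcal B$, form a basis of $X^*(M)$. Take $\nu=\sum x_{b'}\varpi_{b'}$ in Proposition 3.3.2. It shows that the polynomial
$$\prod_{\beta\in R(U)}\Big(\langle\Lambda,\beta^\vee\rangle+\sum_{b'\in\mathcal B}n_{b'}(\beta^\vee)\,x_{b'}\Big)$$
is unchanged when $\Lambda$ is replaced by $\Lambda'$. All of its factors have degree one. By unique factorization, the factors involving only the variable $x_b$ agree up to order and scaling. Thus
$$\sum_{\beta^\vee\in R_b}\left[\frac{\langle\lambda,f_*\beta^\vee\rangle+\langle\rho_f,\beta^\vee\rangle}{n_b(\beta^\vee)}\right]\tag{4.3.1}$$
is unchanged when $\lambda$ is replaced by $\lambda'$. We examine the three subsets in Fact 4.2.2.

For $\beta^\vee$ in the second subset, $f_*\beta^\vee$ is central. By Lemma 2.2.1, these terms are the same for $\lambda$ and $\lambda'$.

Suppose for now that the third subset is empty. The first subset is in bijection with $W\omega_a^\vee\times\{1,\dots,d\}$. The second coordinate records a weight of the copy of $\mathrm{SL}_d$ attached to $a$, and its pairing with $\rho_f$ runs over the numbers $\frac{d+1}{2}-k$ for $1\le k\le d$. Write $\mu_a=\omega_a^\vee+\zeta$, with $\zeta$ a rational central cocharacter. The contribution of the first subset to (4.3.1) is
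$$\big[-\langle\lambda,\zeta\rangle\big]\cdot\sum_{k=1}^d\Big[\tfrac{d+1}2-k\Big]\cdot\sum_{\mu\in W\omega_a^\vee}\big[-\langle\lambda,\mu\rangle\big].$$
The first two factors are non-zero, and by Lemma 2.2.1 they are the same for $\lambda$ and $\lambda'$. Cancelling them in $\mathbb Z[\mathbb C]$ gives $e_a(\lambda)=e_a(\lambda')$.

It remains to treat a half-spin node $a$ of $D_7$. Let $a_1$ be the first node of $\Delta_a$. Since $O\cap\Delta_a=\{a\}$, its stabilizer is $\Gamma_a$, and this group acts trivially on $\Delta_a$. The element $\omega_{a_1}^\vee-2\omega_a^\vee$ lies in the coroot lattice of $\Delta_a$. So $a_1$ is liftable, and hence accessible.

By the case already proved, $e_{a_1}(\lambda)=e_{a_1}(\lambda')$. Together with Lemma 2.2.1, this shows that the third subset contributes equally for $\lambda$ and $\lambda'$. The preceding argument now applies. $\square$

**Theorem 4.3.2.** Assume that the center of $G$ is an induced torus, and that $(c,\lambda)$ and $(c,\lambda')$ occur in $G$. Then $\lambda$ and $\lambda'$ agree on the center and on every simple factor listed in (a), (b), (c) of the introduction. On every other non-trialitarian factor of type $D_n$ they agree up to a diagram automorphism of order $2$.

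In particular, this applies to the infinitesimal characters of two nearly equivalent automorphic representations.

*Proof.* The last sentence follows from Fact 2.1.2, and the assertion about the center is Lemma 2.2.1. By Fact 4.1.2 all nodes are liftable. We apply Theorem 4.3.1 to each connected component of $\Delta$, writing $\lambda_i$ for the standard coordinates of $\lambda$ on that component.

In type $A_n$, an end node is accessible. It determines the multiset $\{\lambda_i\}$, hence the Weyl orbit. In types $B_n$ and $C_n$, the first node determines the multiset $\{\pm\lambda_i\}$, hence again the Weyl orbit.

In non-trialitarian type $D_n$, a first node fixed by the stabilizer of the component is accessible. It determines $\{\pm\lambda_i\}$. So on this component $\lambda'$ is Weyl conjugate to $\lambda$ or to $\theta\lambda$, where $\theta$ changes the sign of $\lambda_n$.

In cases (a) and (b), a half-spin node $a$ is accessible as well. For $D_4$ this is by case 2 of Definition 4.1.1, and otherwise by case 3. If $\lambda'$ is conjugate to $\theta\lambda$, then $e_a(\lambda)=e_a(\theta\lambda)$. Applying the homomorphism $[x]\mapsto e^{tx}$ gives
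$$0=\sum_{\mu\in W\omega_a^\vee}\big(e^{t\langle\lambda,\mu\rangle}-e^{t\langle\theta\lambda,\mu\rangle}\big)=\pm\prod_{i=1}^n\big(e^{t\lambda_i/2}-e^{-t\lambda_i/2}\big)$$
for all $t$. Therefore some $\lambda_i$ is zero, and $\theta\lambda$ is Weyl conjugate to $\lambda$.

In case (c), a minuscule node $a$ is accessible. The power sums $\sum_{\mu\in W\omega_a^\vee}\langle-,\mu\rangle^k$ thus take the same values at $\lambda$ and $\lambda'$. By Fact A.3 they separate Weyl orbits. $\square$

## 5 Consequences

### 5.1 Algebraicity and finiteness

**Corollary 5.1.1.** Assume that the center of $G$ is an induced torus and that all simple factors are listed in (a), (b), (c). Let $\pi$ and $\pi'$ be nearly equivalent automorphic representations. Then $\pi$ is $L$-algebraic, respectively $C$-algebraic, if and only if $\pi'$ is.

*Proof.* Both properties are conditions on the infinitesimal character [BG14]. $\square$

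**Corollary 5.1.2.** Assume that every connected component of $\Delta$ contains an accessible node, and let $K\subset G(\mathbb A_f)$ be a compact open subgroup. Then each near-equivalence class contains only finitely many cuspidal representations with a non-zero $K$-fixed vector.

*Proof.* The orbit $W\omega_a^\vee$ spans the same space as the coroots of $\Delta_a$. By Theorem 4.3.1 and Lemma 2.2.1, only finitely many infinitesimal characters occur in the class. Hence only finitely many archimedean components occur. The claim follows from Harish-Chandra's finiteness theorem. $\square$

### 5.2 Cohomology and Hecke eigenfunctions

In this subsection $G$ is adjoint and all its simple factors are listed in (a), (b), (c). Write $X_K=G(\mathbb Q)\backslash G(\mathbb A)/K_\infty K$.

**Corollary 5.2.1.** Let $V,V'$ be irreducible algebraic representations of $G_{\mathbb C}$. If one eigensystem $c$ occurs in both $H^*(X_K,V)$ and $H^*(X_{K'},V')$, then $V\cong V'$. Consequently, an automorphism of $\mathbb C$ that fixes $c_p$ for almost all $p$ fixes the isomorphism class of $V$.

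*Proof.* By [Fra98, Theorem 18], there is a Hecke-equivariant isomorphism
$$H^*(X_K,V)\cong H^*(\mathfrak g,K_\infty;\mathcal A_\lambda^K\otimes V).$$
Here $\lambda$ is the infinitesimal character of $V^\vee$, and $\mathcal A_\lambda\subset\mathcal A(G)$ is the corresponding generalized eigenspace. The Hecke algebra acts locally finitely on $\mathcal A^K_\lambda$, so $(c,\lambda)$ occurs in $G$. The same holds for $V'$, and Theorem 4.3.2 gives $V\cong V'$.

For the second assertion, note that for $\tau\in\mathrm{Aut}(\mathbb C)$ the eigensystem ${}^\tau c$ occurs in $H^*(X_K,{}^\tau V)$. $\square$

**Corollary 5.2.2.** Let $\varphi$ be a non-zero $K^S$-invariant element of the discrete spectrum of $L^2(G(\mathbb Q)\backslash G(\mathbb A))$. If $\varphi$ is an eigenfunction of $\mathcal H^S$, then it is an eigendistribution of $\mathfrak Z$.

*Proof.* The discrete spectrum is a Hilbert sum of irreducible automorphic representations. Those to which $\varphi$ has non-zero projection are nearly equivalent. By Theorem 4.3.2 they have the same infinitesimal character. $\square$

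## Appendix A. Review of results used

We use the notation of §3. For an irreducible admissible representation $\sigma_v$ of $M(\mathbb Q_v)$, let $I_P(\sigma_v)$ be the space of the normalized induced representation in the compact picture. Let $J_{\bar P|P}(s,\sigma_v)$ be the intertwining integral over $\bar U(\mathbb Q_v)$ for $\sigma_v\otimes|\xi|^s$. It converges for $\mathrm{Re}(s)\gg0$. The opposite operator $J_{P|\bar P}(s,\sigma_v)$ converges for $\mathrm{Re}(s)\ll0$.

**Fact A.1** ([Art89, Theorem 2.1 and §3], [Wal03, Théorème IV.1.1])**.** Both operators continue meromorphically. The composition $J_{P|\bar P}(s,\sigma_v)J_{\bar P|P}(s,\sigma_v)$ is a scalar $j(s,\sigma_v)$ that is not identically zero.

1. If $v=p$ is finite, then $j(s,\sigma_v)$ is a rational function of $p^{-s}$.
2. If $v=\infty$, let $\tau_s$ be the Langlands parameter of $\sigma_v\otimes|\xi|^s$ composed with the adjoint action of ${}^LM$ on $\hat{\mathfrak u}$. Then, up to a non-zero constant depending on the Haar measures,
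$$j(s,\sigma_v)=\frac{L(0,\tau_s)\,L(0,\tau_s^\vee)}{L(1,\tau_s)\,L(1,\tau_s^\vee)}.$$

Part 2 expresses the fact that the operators normalized by Langlands' archimedean factors are inverse to each other. Arthur proves this for all irreducible admissible $\sigma_v$.

**Fact A.2** ([BL24])**.** Let $\mathcal A_P$ be the space of automorphic forms on $U(\mathbb A)M(\mathbb Q)\backslash H(\mathbb A)$, and give $U(\mathbb A)$ and $\bar U(\mathbb A)$ their Tamagawa measures. For every $\Phi\in\mathcal A_P$, the intertwining integral $M_{\bar P|P}(s)\Phi$ converges absolutely for $\mathrm{Re}(s)\gg0$. It continues to a meromorphic function with values in a finite-dimensional subspace of $\mathcal A_{\bar P}$. The analogous statement holds for $M_{P|\bar P}(s)$, starting from $\mathrm{Re}(s)\ll0$, and
$$M_{P|\bar P}(s)\,M_{\bar P|P}(s)=1 .$$

For cuspidal $\Phi$ this is a theorem of Langlands. In [BL24] the statement is made for standard parabolic subgroups and Weyl elements. The form above is obtained by conjugating $\bar P$ to a standard parabolic subgroup.

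**Fact A.3** ([Meh88]; see also [Shi91])**.** Let $\mathcal O$ be a minuscule Weyl orbit of $E_6$ or $E_7$, so that $\mathcal O$ has $27$ or $56$ elements. The power sums $\sum_{\mu\in\mathcal O}\mu^k$ generate the algebra of Weyl-invariant polynomials. One may take $k=2,5,6,8,9,12$ for $E_6$, and $k=2,6,8,10,12,14,18$ for $E_7$.
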